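\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{|\mathbb{S}^{N-1}|}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\title{Large time behaviour of the fractional fast diffusion equation\\ at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time behaviour of the nonnegative solutions of
$$u_t+(-\Delta)^s u^m=0\quad\hbox{on }\R^N\times(0,+\infty),\qquad m=\tfrac{N-2s}{N},$$
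where $s\in(0,1)$ and $N>2s$. At this exponent the mass is conserved but there is no Barenblatt solution. For every bounded, compactly supported datum, with no symmetry assumption, we find the asymptotic profile in uniform relative error on the whole of $\R^N$. In particular
$\norm{u(t)}_\infty\sim C\,t^{-\vartheta}\exp(-c\,t^{N/(N-2s)})$, with explicit $c$ and $\vartheta$. The profile depends on the datum through exactly two numbers: the mass, and the integral $\int u_0^m$, which is not conserved. For arbitrary integrable data we obtain the asymptotic profile in $L^1$. The proof combines fractional barriers with the linear inequality given by the concavity of the power.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the fractional fast diffusion equation
\begin{equation}\label{eq_main}
u_t+(-\Delta)^s u^m=0\quad\hbox{on }\R^N\times(0,+\infty),\qquad u(\cdot,0)=u_0\geq0,
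\end{equation}
where $s\in(0,1)$, $N>2s$ and $m\in(0,1)$. The equation models a diffusion with long jumps whose rate increases at low densities. Its basic theory is due to de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{PQRV}, and it is organized around the exponent
$$m_c:=\frac{N-2s}{N}.$$
Above this value the large time behaviour was found by V\'azquez.

\begin{Theorem}[\cite{Vaz}]\label{thm_Vaz}
Let $m>m_c$ and let $u_0\geq0$ have finite mass $M>0$. There is a unique solution $U_M$ with datum $M\delta_0$. It is self-similar, and $\norm{u(t)-U_M(t)}_1\to0$ as $t\to+\infty$.
\end{Theorem}

Below $m_c$, bounded integrable solutions vanish in finite time \cite{PQRV}. See \cite{BV,VV2,BPQ} for estimates in this range, and \cite{JX} for the extinction profile when $m=\frac{N-2s}{N+2s}$.

At $m=m_c$ neither description applies. The mass is still conserved (see \cite{PQRV} and the survey \cite{Vaz2}), but the similarity exponents of $U_M$ are infinite. The smoothing estimates of \cite{PQRV} show that $\norm{u(t)}_\infty$ decays faster than any power, and eternal solutions with exponential self-similarity are constructed in \cite{Vaz}. To our knowledge the asymptotic behaviour of finite mass solutions has remained open, including the order of $\log\norm{u(t)}_\infty$.

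For $s=1$ the critical case was studied formally by King \cite{King} and rigorously by Galaktionov, Peletier and V\'azquez \cite{GPV}. They proved the law
\begin{equation}\label{eq_GPV}
\log\norm{u(t)}_\infty=-c_N\,M^{-\frac{2}{N-2}}\,t^{\frac{N}{N-2}}\,(1+o(1)),
\end{equation}
by matching an outer region, governed by a first order conservation law, with an inner parabolic region.

We solve the fractional problem, and we obtain the asymptotics of $u$ itself rather than of its logarithm. From now on $m=m_c$. Set
\begin{equation}\label{eq_exp}
\gamma:=N-2s,\qquad q:=\frac{N}{2s}=\frac1{1-m},\qquad p:=q-1=mq,\qquad b:=\frac{p}{2s},
\end{equation}
and, writing $\Psi:=\Gamma'/\Gamma$,
\begin{equation}\label{eq_const}
\kappa:=2^{2s-1}\frac{\Gamma(\frac N2)\Gamma(s)}{\Gamma(\frac\gamma2)},\qquad
D:=\frac{\Psi(\frac N2)-\Psi(\frac\gamma2)+\Psi(1)-\Psi(s)}2>0,\qquad B:=Dq+b.
\end{equation}
To a mass $M>0$ we associate
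\begin{equation}\label{eq_sigma}
\sigma(t):=\left(\frac{\Sp\,(\kappa m t)^q}{p\,M}\right)^{1/p},
\end{equation}
which is a multiple of $M^{-\frac{2s}{N-2s}}\,t^{\frac{N}{N-2s}}$.

\begin{Theorem}\label{thm_main}
There exist $R_*>0$ and a positive, bounded, continuous, radial function $F$, both depending only on $N$ and $s$, with
$$(-\Delta)^sF^m=\kappa\,{\rm div}(xF)\ \hbox{ in the sense of distributions},\qquad \lim_{|x|\to+\infty}|x|^NF(x)=1,$$
such that the following holds. Let $u_0\geq0$, $u_0\not\equiv0$, be bounded with compact support. Set
$$M:=\int_{\R^N}u_0,\qquad Q:=\int_{\R^N}u_0^m,\qquad R(t):=R_*\,Q^{\frac1{2s}}\,t^{-b}\,\sigma(t)^B\,e^{\sigma(t)},$$
and
$$\mathcal U(x,t):=\left(\frac{\kappa m t}{\sigma(t)+\log_+\big(|x|/R(t)\big)}\right)^{q}\frac1{R(t)^N}\,F\Big(\frac{x}{R(t)}\Big).$$
Then the solution of \eqref{eq_main} satisfies
$$\lim_{t\to+\infty}\ \sup_{x\in\R^N}\left|\frac{u(x,t)}{\mathcal U(x,t)}-1\right|=0 .$$
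\end{Theorem}

\begin{Corollary}\label{cor_sup}
There is $C_*=C_*(N,s)>0$ such that, under the same assumptions,
$$\norm{u(t)}_\infty=(C_*+o(1))\,M\,Q^{-q}\;t^{pq}\,\sigma(t)^{-1-NB}\,e^{-N\sigma(t)}\quad\hbox{as }t\to+\infty.$$
\end{Corollary}

Our proof shares two features with the method of Gallo \cite{Gal} for sublinear fractional Choquard equations. There, the tangent line inequality for a concave power turns a sublinear nonlocal equation into a linear inequality, which is then compared with explicit radial functions. The resulting decay is the slower of two: the tail $|x|^{-N-2s}$ produced by the operator, and a tail produced by the nonlinearity.

The Riesz potential $W$ of $u$ solves $W_t+((-\Delta)^sW)^m=0$, and both features reappear for this equation. At small times the two tails compete, and the competition fixes the factor $Q^{1/2s}t^{-b}$ in $R(t)$. At large times the concavity of the power gives a barrier across the front $|x|=R(t)$. It also gives a linear inequality for the difference of two potentials, from which we deduce the convergence to $F$.

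Several ingredients are borrowed. The use of potentials goes back to Pierre \cite{Pie}, and to \cite{Vaz} in the fractional setting. The splitting into an inner and an outer region, and the use of semiconvexity to recover pointwise information, come from \cite{King,GPV}. One step of Proposition \ref{prop_phase} adapts the nonlocal growth argument of Silvestre \cite{Sil}.

\medskip
Section \ref{sec_comm} comments on the results and extends them to general data. Section \ref{sec_prel} fixes the notation and introduces the barriers, relying on a computation given in Appendix \ref{app}. Section \ref{sec_small} describes the tail at small times. Sections \ref{sec_above} and \ref{sec_below} carry this information to large times, from above and from below. Section \ref{sec_core} treats the inner region, and Section \ref{sec_proofs} concludes the proofs.

\section{Comments and generalizations}\label{sec_comm}

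In Theorem \ref{thm_Vaz} the solution forgets everything except its mass. Here it does not. By Theorem \ref{thm_main} and Corollary \ref{cor_sup}, two solutions with bounded, compactly supported data satisfy $u/v\to1$ uniformly \emph{if and only if}
$$\int_{\R^N}u_0=\int_{\R^N}v_0\qquad\hbox{and}\qquad\int_{\R^N}u_0^m=\int_{\R^N}v_0^m .$$
The second quantity is not conserved. Its role can be understood as follows. For small $t$, the jumps out of the support create a tail proportional to $Q\,t\,|x|^{-N-2s}$. Farther out this is overtaken by the nonlinear tail $t^q|x|^{-N}(\log|x|)^{-q}$. The crossover takes place at a radius of order $Q^{1/2s}t^{-b}$. The information that reaches the front at a large time was emitted from this crossover at a very small time.

As an example, take $N=2$ and $s=m=\frac12$. Then $\kappa=1$ and $D=2\log2$, and
$$\norm{u(t)}_\infty=(C+o(1))\,M^{4+8\log2}\Big(\int_{\R^2}\sqrt{u_0}\Big)^{-2}\,t^{-4-16\log 2}\,e^{-\pi t^2/M},$$
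with an absolute constant $C$.

Some decay assumption is needed in Theorem \ref{thm_main}: the datum $u(\cdot,1)$ has the same mass as $u_0$, but $\sigma(t+1)-\sigma(t)\to+\infty$. The leading order behaviour holds without any such assumption. For data that are only integrable, the solution is the one given by the $L^1$ contraction semigroup.

\begin{Theorem}\label{thm_general}
Let $u_0\geq0$ be integrable, with mass $M>0$, and set
$$\mathcal N_M(x,t):=\frac1{|x|^N}\Big(\frac{\kappa mt}{\log|x|}\Big)^q\,\mathbf 1_{\{\log|x|>\sigma(t)\}} .$$
\begin{itemize}
\item[(i)] We have $\norm{u(t)-\mathcal N_M(t)}_1\to0$ as $t\to+\infty$.
\item[(ii)] If $u_0$ is also bounded, then $\log\norm{u(t)}_\infty=-N\sigma(t)\,(1+o(1))$.
\end{itemize}
\end{Theorem}

Statement (ii) is the fractional counterpart of \eqref{eq_GPV}.

\begin{Remark}
The profile $F$ and the constants $R_*$ and $C_*$ are obtained as limits, and we have no closed formula for them. The function $e^{-N\kappa t}F(e^{-\kappa t}x)$ is an eternal solution of the form considered in \cite{Vaz}; we do not use the construction given there. We make no claim for $m<m_c$ or for $s=1$.
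\end{Remark}

\section{Preliminaries}\label{sec_prel}

\subsection{Definitions and notations}

We write $L:=(-\Delta)^s$, so that $Lf(x)=C_{N,s}\,{\rm p.v.}\int\frac{f(x)-f(x')}{|x-x'|^{N+2s}}dx'$. We use the following known facts for $0\leq u_0\in L^1\cap L^\infty$, $u_0\not\equiv0$.
\begin{itemize}
\item[(P1)] \cite{PQRV} There is a unique strong solution $u\in C([0,+\infty);L^1)$. The flow preserves the order and the mass, contracts $L^1$ distances and does not increase the $L^\infty$ norm. For $t>0$ the solution is positive and locally H\"older continuous.
\item[(P2)] \cite{PQRV} For every $\alpha>1$ we have $\norm{u(t)}_\infty\leq C_\alpha t^{-q/(\alpha-1)}\norm{u_0}_\alpha^{\alpha/(\alpha-1)}$.
\item[(P3)] \cite{BC,PQRV} The function $t\mapsto t^{-q}u(x,t)$ is nonincreasing.
\item[(P4)] \cite{VPQR} For $t>0$ the solution is classical: $u_t$ and $Lu^m$ are continuous and \eqref{eq_main} holds at every point.
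\end{itemize}
For $a,\ell>0$, the function $a\,\ell^Nu(\ell x,a^{m-1}t)$ is again a solution.

Until Section \ref{sec_proofs}, all data are as in Theorem \ref{thm_main}, with support inside a ball $B_{R_0}$. Constants may depend on the data unless otherwise stated.

The fundamental solution of $L$ is $I(x)=(\kappa\Sp)^{-1}|x|^{-\gamma}$. Set
$$W:=I*u,\qquad W_0:=I*u_0,\qquad\Theta(x,t):=\int_0^tu^m(x,t')\,dt',\qquad\mu:=\frac{M}{\kappa\Sp}.$$
Integrating \eqref{eq_main} in time gives $L\Theta=u_0-u$. Hence $\Theta-W_0+W$ is bounded and $s$-harmonic, and therefore constant in $x$. The constant is zero, since $\Theta(\cdot,t)\in L^{1/m}$ and the potentials vanish at infinity. Thus
\begin{equation}\label{eq_W}
W=W_0-\Theta,\qquad W_t=-u^m,\qquad LW=u,\qquad |x|^\gamma W_0=\mu+O(|x|^{-1})\ \hbox{ at infinity}.
\end{equation}
By interior regularity, $LW=u$ holds pointwise, and $L\Theta=-u$ holds pointwise outside $B_{R_0}$. From (P3), for $0<t'<t<t''$,
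\begin{equation}\label{eq_BC}
\Big(\frac t{t''}\Big)^p\,\frac{\Theta(t'')-\Theta(t)}{t''-t}\leq u^m(t)\leq\Big(\frac t{t'}\Big)^p\,\frac{\Theta(t)-\Theta(t')}{t-t'} .
\end{equation}
Moreover $t\,u^m\leq q\Theta$, that is, $t^{-q}\Theta$ is nonincreasing in $t$.

We work in the variables
$$\rho:=\log|x|,\qquad\eta:=\rho+b\log t,\qquad y(x,t):=|x|^\gamma\Theta(x,t).$$
For a function $f=f(\rho)$ we have $-L(|x|^{-\gamma}f)=|x|^{-N}\K f$ at $x\neq0$, where (see Appendix \ref{app})
\begin{equation}\label{eq_K}
\K f=-\kappa f'+\kappa Df''+\int_\R\Big(f(\rho+h)-f(\rho)-hf'(\rho)-\tfrac{h^2}2f''(\rho)\Big)k(h)\,dh .
\end{equation}
The kernel $k$ is comparable to $|h|^{-1-2s}$ for $|h|\leq1$, to $e^{2sh}$ for $h\leq-1$, and to $e^{-Nh}$ for $h\geq1$. For $0<\lambda<2s$,
\begin{equation}\label{eq_Lambda}
\K e^{-\lambda\rho}=\Lambda(\lambda)e^{-\lambda\rho},\qquad\Lambda(\lambda)>0,\qquad\Lambda(\lambda)=\kappa\lambda+O(\lambda^2)\ \hbox{ as }\lambda\to0.
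\end{equation}

Let $A:=(\kappa m)^q/(\kappa p)$, so that $qA=(\kappa pA)^m=(\kappa m)^p$ and $At^q\sigma^{-p}=\mu$. We define $\Xi(x,t)>0$ and the \emph{phase} $\Phi(x,t)$ by
\begin{equation}\label{eq_phase}
y=A\,t^q\,\Xi^{-p},\qquad\Phi:=\eta-\Xi-B\log\Xi .
\end{equation}
At a given point $(x,t)$, the phase is an increasing function of $y$. Most of the work consists in showing that $\Phi$ is asymptotically constant outside $B_{R(t)}$.

We often use the following form of the maximum principle. Suppose that $f(x_0)\geq0$, and that $f\leq f(x_0)$ outside a set $E$ at positive distance from $x_0$. Then
\begin{equation}\label{eq_MP}
-Lf(x_0)\leq C_{N,s}\int_E\frac{f(x)}{|x_0-x|^{N+2s}}\,dx .
\end{equation}

\begin{Lemma}[Touching]\label{lem_touch}
Let $|x_0|>R_0$ and $t_0>0$. Let $\bar y(\rho,t)$ be bounded in $\rho$ and smooth near $(\log|x_0|,t_0)$, and let $f:=\pm(\Theta-|x|^{-\gamma}\bar y)$. Assume that $f_t(x_0,t_0)\geq0$ and that $f(\cdot,t_0)$ satisfies the hypotheses of \eqref{eq_MP}. Let $\mathcal E$ be $|x_0|^N$ times the right-hand side of \eqref{eq_MP}. Then, at $(x_0,t_0)$,
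$$\bar y_t\leq(\K\bar y+\mathcal E)_+^m\ \hbox{ for the sign }+,\qquad\bar y_t\geq(\K\bar y-\mathcal E)_+^m\ \hbox{ for the sign }-.$$
\end{Lemma}

\begin{proof}
Combine \eqref{eq_MP} with $y_t=(|x|^Nu)^m$ and $|x|^Nu=-|x|^NL\Theta$.
\end{proof}

In our applications $f$ is continuous on a closed region, and $f_+$ vanishes both as $|x|\to+\infty$ and at the initial time. A positive supremum over a bounded time interval is therefore attained.

\subsection{Fractional auxiliary functions}

Let $\mathcal G$ be the class of smooth functions $g:\R\to\R$ with $|g'|,|g''|,|g'''|\leq1$. Any two constants can be joined by a monotone element of $\mathcal G$. For $g\in\mathcal G$, define $\xi=\xi_g^\pm(\rho,t)$ implicitly by
\begin{equation}\label{eq_xi}
\rho=\xi+\theta(\xi,t),\qquad\theta(\xi,t):=B\log\xi-b\log t\mp\xi^{-1/2}+g\big(\log(\xi/t)\big),\qquad\xi\geq\xi_*:=2B+4 .
\end{equation}
Since $|\theta_\xi|\leq\frac12$, this defines $\xi$ for $\rho$ in a half line, and $\frac23\leq\xi_\rho\leq2$. We put
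$$y_g^\pm:=A\,t^q\,(\xi_g^\pm)^{-p}\ \hbox{ on this half line},\qquad y^\pm_g:=0\ \hbox{ elsewhere}.$$
If $g\leq\tilde g$, then $y_g^\pm\leq y^\pm_{\tilde g}$ on the half line of $\tilde g$. If $g\equiv c$ is constant, then $y^\pm_c=t^qY^\pm(\eta-c)$ for two fixed functions $Y^\pm$. By \eqref{eq_phase}, where $\xi=\xi_g^\pm$ is defined,
\begin{equation}\label{eq_equiv}
y\leq y_g^+\iff\Phi\leq g(\log\tfrac\xi t)-\xi^{-1/2},\qquad y\geq y^-_g\iff\Phi\geq g(\log\tfrac\xi t)+\xi^{-1/2}.
\end{equation}
For large $\xi$, a gap $\delta\in(0,1)$ in the phase gives a gap of at least $c\,\delta\,t^q\xi^{-q}$ in $y$.

\begin{Lemma}[Outer barriers]\label{lem_outer}
There is $\xi_0=\xi_0(N,s)\geq2\xi_*$ such that, for all $g\in\mathcal G$, $t>0$ and $\xi\geq\xi_0$, we have $\K y^\pm_g>t^q\xi^{-q-2}$ and
$$\partial_ty_g^+>\big(\K y_g^++t^q\xi^{-q-2}\big)^m,\qquad\partial_ty_g^-<\big(\K y_g^--t^q\xi^{-q-2}\big)^m .$$
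Moreover $\bar y:=y_g^\pm$ satisfies, with constants depending only on $N$ and $s$,
\begin{gather}
\frac{\bar y_{\rho\rho}}{\bar y_\rho}=-\frac q\xi+O(\xi^{-2}),\qquad\frac{\bar y_{\rho\rho\rho}}{\bar y_\rho}=O(\xi^{-2}),\label{eq_der}\\
\bar y_t=(\kappa|\bar y_\rho|)^m\Big(1+\frac{mDq}\xi\pm\frac m2\,\xi^{-3/2}+O(\xi^{-2})\Big),\label{eq_time}\\
V:=\frac{\bar y_t}{|\bar y_\rho|}=\frac{\xi+O(1)}{mt},\qquad|V_\rho|\leq\frac Ct .\label{eq_V}
\end{gather}
\end{Lemma}

\begin{proof}
We have $\partial_\xi^j\theta=O(\xi^{-j})$ for $j=1,2,3$, $t\theta_t=O(1)$ and $t\theta_{t\xi}=O(\xi^{-1})$. Hence
$$\xi_\rho=1-\theta_\xi+O(\xi^{-2}),\quad\xi_{\rho\rho},\ \xi_{\rho\rho\rho}=O(\xi^{-2}),\quad t\xi_t=-t\theta_t+O(\xi^{-1}),\quad t\xi_{t\rho}=O(\xi^{-1}).$$
This gives \eqref{eq_der}. By the choice of $A$,
$$\bar y_t=\frac{q\bar y}t\Big(1-\frac{mt\xi_t}\xi\Big),\qquad(\kappa|\bar y_\rho|)^m=\frac{q\bar y}t\,\xi_\rho^m,\qquad V=\frac1{\xi_\rho}\Big(\frac\xi{mt}-\xi_t\Big).$$
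So \eqref{eq_V} holds, and $\bar y_t/(\kappa|\bar y_\rho|)^m=1+\frac m\xi(t\theta_t+\xi\theta_\xi)+O(\xi^{-2})$. In the combination $t\theta_t+\xi\theta_\xi$ the terms containing $g$ cancel, and what remains is $Dq\pm\frac12\xi^{-1/2}$. This proves \eqref{eq_time}.

In \eqref{eq_K} we use \eqref{eq_der} for $|h|\leq\xi/4$. For $|h|>\xi/4$ we use $0\leq\bar y\leq Ct^q$ and the exponential decay of $k$. The result is
$$\K\bar y=\kappa|\bar y_\rho|\big(1+Dq/\xi+O(\xi^{-2})\big).$$
Since $|\bar y_\rho|$ is comparable to $t^q\xi^{-q}$, the inequalities follow from \eqref{eq_time}.
\end{proof}

\section{The tail at small times}\label{sec_small}

Fix a smooth, positive, nonincreasing function $\omega(\eta)$ which is constant near $-\infty$, equals $\eta^{-p}$ near $+\infty$, and satisfies $b|\omega'|\leq\omega$. By \eqref{eq_K}, $|\K\omega|\leq C\omega^{1/m}$.

\begin{Lemma}\label{lem_rough}
For all $t>0$ and $x\neq0$,
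$$\Theta\leq Ct\,\mathbf 1_{B_{2R_0}}+C\,t^q|x|^{-\gamma}\big(e^{-2sm\eta}+\omega(\eta)\big).$$
\end{Lemma}

\begin{proof}
By comparison we may assume that $u_0$ is smooth. Let $0\leq\chi\in C_c^\infty(B_{2R_0})$ equal $1$ on $B_{R_0}$. Put $f:=e^{-2sm\eta}+\omega$ and
$$\bar\Theta:=t\norm{u_0}_\infty^m\chi+Kt^q|x|^{-\gamma}f(\eta).$$
Since $q-2smb=1+m$, we have $qf+bf'\geq cf$. Therefore $\bar\Theta_t\geq u_0^m+cKt^p|x|^{-\gamma}f$.

Next, $|L\chi|\leq C|x|^{-N-2s}$ and $(t|x|^{-N-2s})^m=t^p|x|^{-\gamma}e^{-2sm\eta}$. By \eqref{eq_Lambda} we also have $|\K f|^m\leq Cf$. The concave power is subadditive, so
$$(u_0-L\bar\Theta)_+^m\leq u_0^m+C(1+K^m)\,t^p|x|^{-\gamma}f<\bar\Theta_t$$
for $K$ large. At a positive maximum of $\Theta-\bar\Theta$ we would have $\bar\Theta_t\leq u^m$ and $u\leq u_0-L\bar\Theta$, which is impossible.
\end{proof}

We note two consequences. First,
\begin{equation}\label{eq_rough1}
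\Theta\leq C\big(t^{1+m}|x|^{-m(N+2s)}+t^q|x|^{-\gamma}\big)\quad\hbox{for }|x|\geq2R_0 .
\end{equation}
Second, for $\eta_1\geq1$, the integral of $\Theta(\cdot,t)$ over the ball $\{\eta\leq\eta_1\}$ is at most $Ct\,\eta_1^{-p}e^{2s\eta_1}$. Hence, at points where $\eta\geq\eta_1+1$,
\begin{equation}\label{eq_rough2}
|x|^N\int_{\{\eta(x',t)\leq\eta_1\}}\frac{\Theta(x',t)}{|x-x'|^{N+2s}}\,dx'\leq C\,t^q\,\eta_1^{-p}\,e^{-2s(\eta-\eta_1)} .
\end{equation}

For $\ell\geq1$ consider the solution $u^\ell(x,t):=\ell^{N/m}u(\ell x,\ell^{-1/b}t)$, and let $\Theta^\ell$ be the corresponding time integral. This scaling leaves $Q$ and $\eta$ unchanged: the value of $t^{-q}|x|^\gamma\Theta^\ell$ at $(x,t)$ equals the value of $t^{-q}y$ at $(\ell x,\ell^{-1/b}t)$. In particular \eqref{eq_rough1} holds for $\Theta^\ell$ on $|x|\geq2R_0/\ell$, with the same constant.

\begin{Lemma}[Comparison of tails]\label{lem_Q}
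Let $u,v$ be solutions with $\int u_0^m<\int v_0^m$. There are $R_1,t_1>0$ such that
$$\Theta_u^\ell\leq\Theta_v^{\ell'}\quad\hbox{for }|x|\geq R_1,\ \ 0<t\leq t_1,\ \ \ell,\ell'\geq1 .$$
\end{Lemma}

\begin{proof}
Let $B_{R_0}$ contain both supports, and let $t\leq1$. Note that $q\geq1+m$ and $m(N+2s)<N$. By \eqref{eq_rough1}, $\Theta_u^\ell\leq C_1t^{1+m}$ for $|x|\geq2R_0$. Moreover, with $t':=\ell^{-1/b}t\leq t$,
$$\frac1t\int_{B_{2R_0}}\Theta_u^\ell(t)=\frac1{t'}\int_{B_{2R_0}}\Theta_u(t')+O(t^m)\longrightarrow\int_{\R^N}u_0^m\quad\hbox{as }t\to0,$$
uniformly in $\ell$. The same holds for $v$. So there are $R>4R_0$ and $c>0$ such that, for $|x_0|\geq R$ and small $t$,
$$C_{N,s}\int_{B_{2R_0}}\frac{\Theta_u^\ell-\Theta_v^{\ell'}}{|x_0-x|^{N+2s}}\,dx\leq-c\,t\,|x_0|^{-N-2s}.$$

Let $0\leq\chi\in C_c^\infty(B_{2R})$ equal $1$ on $B_R$, and put $f:=\Theta_u^\ell-\Theta_v^{\ell'}-C_1t^{1+m}\chi$. Then $f\leq0$ for $2R_0\leq|x|\leq R$. Suppose that $f$ has a positive maximum on $\{|x|\geq2R_0,\ t\leq t_1\}$, at a point $(x_0,t)$. Then $|x_0|>R$, and $f_t\geq0$ gives $u^\ell\geq v^{\ell'}$ there. On the other hand, by \eqref{eq_MP},
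$$u^\ell-v^{\ell'}=-Lf-C_1t^{1+m}L\chi\leq(-ct+Ct^{1+m})\,|x_0|^{-N-2s}.$$
This is negative if $t_1$ is small, independently of $\ell$ and $\ell'$. Hence $f\leq0$, and we take $R_1:=2R$.
\end{proof}

Fix once and for all a radial solution $v$ with $\int v_0^m=1$, and write $y_v=t^q\,Y_v(\eta,t)$. Define
$$Y(\eta):=\limsup_{t\to0}Y_v(\eta,t).$$

\begin{Lemma}\label{lem_Y}
The function $Y$ is finite and nonincreasing, with $Y(+\infty)=0$ and $Y(-\infty)=+\infty$. For every solution $u$ and every $\eps>0$ there are $R_1,t_1>0$ such that
\begin{equation}\label{eq_sand}
Y\big(\eta-\tfrac1{2s}\log Q+\eps\big)\leq t^{-q}y\leq Y\big(\eta-\tfrac1{2s}\log Q-\eps\big)\quad\hbox{for }|x|\geq R_1,\ t\leq t_1 .
\end{equation}
\end{Lemma}

\begin{proof}
The dilation $e^{-Nc}v(e^{-c}x,t)$ is a solution whose datum has $\int(\cdot)^m=e^{2sc}$, and its profile is $Y_v(\eta-c,t)$. Compare $u$ with the dilations corresponding to $c=\frac1{2s}\log Q\pm\eps$, by Lemma \ref{lem_Q}. Letting the scaling parameter of the dilations tend to $+\infty$, we obtain \eqref{eq_sand}. Taking $u=v$ shows that $Y$ is nonincreasing. Lemma \ref{lem_rough} shows that $Y$ is finite and that $Y(+\infty)=0$.

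Now fix $\eta$, let $t$ be small, and put $r:=e^\eta t^{-b}$. Let $\chi\geq0$ be a nontrivial smooth function supported in $\{1<|x|<2\}$, and let $\chi_r:=\chi(\cdot/r)$. Then
$$\int v(t)\chi_r=-\int\Theta_v(t)\,L\chi_r .$$
On the support of $\chi_r$ we have $y_v\leq t^qY(\eta-1)$, and hence $|x|^Nv\leq(qy_v/t)^{1/m}\leq Ct^qY(\eta-1)^{1/m}$. The function $-L\chi_r$ is at least $-Cr^{-2s}$ on that support, nonnegative outside it, and at least $cr^{-2s}$ on $B_{2R_0}$. Since $\int_{B_{2R_0}}\Theta_v\geq t/2$ and $tr^{-2s}=t^qe^{-2s\eta}$, we find
$$Y(\eta-1)^{1/m}+Y(\eta-1)\geq c\,e^{-2s\eta}.$$
Thus $Y$ is positive and $Y(-\infty)=+\infty$.
\end{proof}

Let $\Phi_Y(\eta):=\eta-\Xi-B\log\Xi$, where $Y(\eta)=A\,\Xi^{-p}$.

\begin{Proposition}\label{prop_phase}
The limit $\rho_*:=\lim_{\eta\to+\infty}\Phi_Y(\eta)$ exists and is finite.
\end{Proposition}

\begin{proof}
We work with the solution $v$. In each step the times are so small that the region considered lies where \eqref{eq_sand} holds, and outside $B_{2R_0}$.

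\emph{Step 1: $\Phi_Y$ is bounded near $+\infty$.}
Let $c$ be a large constant, and write the region $\{\xi_c^+\geq\xi_*\}$ as $\{\eta\geq\eta_1\}$, so that $\eta_1=c+O(1)$. By Lemma \ref{lem_rough}, $y_v\leq y_c^+$ where $\xi_*\leq\xi_c^+\leq\xi_0$. So a positive maximum of $\Theta_v-|x|^{-\gamma}y_c^+$ on the region would occur where $\xi>\xi_0$. Apply Lemma \ref{lem_touch} with $E=\{\eta<\eta_1\}$. By \eqref{eq_rough2},
$$\mathcal E\leq Ct^q\eta_1^{-p}e^{-s(\xi-\xi_*)}\leq t^q\xi^{-q-2}$$
for $c$ large. This contradicts Lemma \ref{lem_outer}. Hence $Y\leq Y^+(\cdot-c)$ on $[\eta_1,+\infty)$.

Similarly, since $Y(-\infty)=+\infty$, \eqref{eq_sand} gives $y_v\geq y^-_{-c}$ where $\xi_*\leq\xi^-_{-c}\leq\xi_0$, for $c$ large. The barrier vanishes to the left of this strip. Lemmas \ref{lem_touch} (with $E=\emptyset$) and \ref{lem_outer} give $Y\geq Y^-(\cdot+c)$. By \eqref{eq_equiv}, $\Phi_Y$ is bounded near $+\infty$.

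\emph{Step 2: $\Phi_Y$ does not oscillate.}
Let $\underline\Phi$ and $\overline\Phi$ be the lower and upper limits of $\Phi_Y$ at $+\infty$, and suppose that $d:=\overline\Phi-\underline\Phi>0$. We choose $\delta<\min\{1,d/8\}$ small, and then $n$ large. The constants $c,C$ below do not depend on $\delta$ or $n$. On at least half of the interval $[n-3,n-2]$, either $\Phi_Y\leq\overline\Phi-d/2$ or $\Phi_Y\geq\underline\Phi+d/2$. Assume the first alternative, and set
$$Y_1:=Y^+(\cdot-\overline\Phi-\delta),\qquad Y_2:=Y^+(\cdot-\overline\Phi+\delta),\qquad\bar Y:=Y_2+\chi(\cdot-n)(Y_1-Y_2).$$
Here $\chi$ is smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,+\infty)$. On $[n/2,n+1]$ the difference $Y_1-Y_2$ is nonnegative, and it is $O(\delta n^{-q})$ together with its first two derivatives.

We use \eqref{eq_sand} with $\eps=\delta/4$, and \eqref{eq_equiv}. For small $t$ they give $Y_v\leq\bar Y$ on $[n/2,n]$. They also give $Y_v\leq\bar Y-c\,n^{-q}$ on a set $J\subset[n-4,n-1]$ with $|J|\geq\frac12$.

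Suppose that $\Theta_v-t^q|x|^{-\gamma}\bar Y$ has a positive maximum on $\{\eta\geq n/2\}$. Then $\eta>n$ at the maximum point. Apply Lemma \ref{lem_touch} with $E=\{\eta<n/2\}\cup\{\eta\in J\}$. We bound the contribution of the first set by \eqref{eq_rough2}, and we use the bounds on $k$ for the second set and for $\K(\bar Y-Y_2)$. This gives
$$q\bar Y+b\bar Y'\leq\Big(\K Y_2+\big[(C\delta-c)\,n^{-q}+Ce^{-sn}\big]e^{-2s(\eta-n)}\Big)_+^m .$$
For $\delta$ small and $n$ large, the square bracket is at most $-\frac c2n^{-q}$. Recall from Lemma \ref{lem_outer} that $qY_2+bY_2'>(\K Y_2)^m$.
\begin{itemize}
\item If $\eta\geq n+1$, the left-hand side equals $qY_2+bY_2'$, and we have a contradiction.
\item If $n<\eta<n+1$, the left-hand side is at least $(\K Y_2)^m-Cn^{-q}$. Since $\K Y_2$ is comparable to $n^{-q}$, the right-hand side is at most $(\K Y_2)^m-c'n^{-p}$. As $p<q$, this is again a contradiction.
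\end{itemize}
Therefore $Y\leq Y_2$ on $[n+1,+\infty)$. This gives $\overline\Phi\leq\overline\Phi-\delta$, which is absurd.

In the second alternative we take $Y_1:=Y^-(\cdot-\underline\Phi+\delta)$ and $Y_2:=Y^-(\cdot-\underline\Phi-\delta)$, and we use the sign $-$ in Lemma \ref{lem_touch}. The same estimates, with reversed inequalities, give $\underline\Phi\geq\underline\Phi+\delta$.
\end{proof}

We set $R_*:=e^{\rho_*}$ and $\Phi_0:=\rho_*+\frac1{2s}\log Q$. By \eqref{eq_sand} and Proposition \ref{prop_phase}, for each $\eps\in(0,\frac1{10})$ there is $t_1>0$ such that
\begin{equation}\label{eq_start}
\limsup_{|x|\to+\infty}|\Phi(x,t_1)-\Phi_0|\leq\eps .
\end{equation}
We also have $\log R(t)=\sigma+B\log\sigma-b\log t+\Phi_0$. Writing $h:=\log(|x|/R(t))$, the definition \eqref{eq_phase} becomes
\begin{equation}\label{eq_front}
y=\mu\,(\sigma/\Xi)^p,\qquad\Xi+B\log\Xi=\sigma+B\log\sigma+h-(\Phi-\Phi_0).
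\end{equation}

\section{Estimate from above}\label{sec_above}

The function $g$ in the barriers is constant along the rays $\xi/t={\rm const}$, and the front crosses faster and faster rays because $\sigma(t)/t\to+\infty$. We may therefore make $g$ large on the slow rays at no cost.

\begin{Proposition}\label{prop_above}
As $t\to+\infty$ we have $\Phi\leq\Phi_0+o(1)$, uniformly for $|x|\geq R(t)$. Consequently
\begin{equation}\label{eq_Wlow}
|x|^\gamma W\geq\frac{\mu p}{\sigma}\,\big(h-o(1)\big),\quad\hbox{uniformly for $h$ in bounded subsets of $[0,+\infty)$}.
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\eps$ and $t_1$ as in \eqref{eq_start}, and note that $y\leq|x|^\gamma W_0\leq C_0$ for some constant $C_0$. Let $c_1$ be large, and put
$$t_2:=\max\{t_1,\ C_0c_1^p/A\},\qquad K:=\Phi_0+2+b\log(t_2/t_1).$$
Take a nonincreasing $g\in\mathcal G$ with $g=K$ on $(-\infty,\log c_1]$ and $g=\Phi_0+2\eps$ near $+\infty$. Write $\xi=\xi_g^+$ and
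$$\Omega:=\{t\geq t_1,\ \xi\geq c_1t/2\}.$$
For $c_1$ large, \eqref{eq_xi} gives $\rho\geq\xi\geq c_1t_1/2$ in $\Omega$. So at every point of $\Omega$ we have $\xi\geq\xi_0$, $\xi^{-1/2}\leq\eps/2$ and $\Phi(x,t_1)\leq\Phi_0+\frac32\eps$. By \eqref{eq_equiv}, $y\leq y_g^+$ in $\Omega\cap\{t=t_1\}$.

The same inequality holds in the part of $\Omega$ where $\xi\leq c_1t$. Indeed, if $t\geq t_2$, then $y_g^+\geq Atc_1^{-p}\geq C_0\geq y$. If $t\leq t_2$, we use that $t^{-q}\Theta$ is nonincreasing, so that $\Xi$ is nondecreasing in $t$. This gives
$$\Phi(x,t)\leq\Phi(x,t_1)+b\log(t/t_1)\leq K-1,$$
and \eqref{eq_equiv} applies.

Suppose that $\Theta-|x|^{-\gamma}y_g^+$ has a positive maximum on $\Omega\cap\{t\leq T\}$ for some $T$. At the maximum point $t>t_1$ and $\xi>c_1t$. Let $E$ be the complement of the section of $\Omega$ at that time. In the variable $\rho$, the set $E$ lies at distance at least $\xi/4$ from the point. Since $y\leq C_0$, for $c_1$ large we get
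$$\mathcal E\leq Ce^{-s\xi/2}\leq t_1^q\,\xi^{-q-2}.$$
Lemmas \ref{lem_touch} and \ref{lem_outer} then contradict each other. Hence $y\leq y_g^+$ in $\Omega$.

For large $t$, the points with $|x|\geq R(t)$ have $\xi\geq\sigma-1$. They belong to $\Omega$, and $g(\log(\xi/t))=\Phi_0+2\eps$ there. Thus $\Phi\leq\Phi_0+2\eps$ at these points, and the first claim follows.

For bounded $h\geq0$, \eqref{eq_front} now gives $\Xi\geq\sigma+h-o(1)$. By \eqref{eq_W}, $|x|^\gamma W=\mu\,(1-(\sigma/\Xi)^p)+O(1/R(t))$, and \eqref{eq_Wlow} follows.
\end{proof}

\section{A barrier across the front and estimate from below}\label{sec_below}

A lower bound for $\Theta$ is an upper bound for $W$. The function $\mu-y_g^-$ cannot bound $|x|^\gamma W$ everywhere, because it becomes negative at the front. We bend it by composing with
$$Z(h):=\frac1\lambda\log(1+e^{\lambda h}),\qquad P:=Z'\in(0,1),\qquad P'=\lambda P(1-P).$$
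The error made in this way is compensated by the concavity inequality
\begin{equation}\label{eq_conc}
P^{1-m}\leq1-(1-m)(1-P).
\end{equation}
Given $g\in\mathcal G$ and $\nu>0$, let $\sigma_\nu(t):=(At^q/\nu)^{1/p}$, so that $\sigma_\mu=\sigma$. When $\sigma_\nu\geq\xi_0$, define $\rho_0(t)$ by $\xi_g^-(\rho_0,t)=\sigma_\nu$, and put
$$\tilde\rho:=\rho_0+Z(\rho-\rho_0)>\max\{\rho,\rho_0\},\qquad z_{g,\nu}(\rho,t):=\nu-y_g^-(\tilde\rho,t).$$
As a function of $\rho$, $z_{g,\nu}$ increases from $0$ to $\nu$, and it is comparable to $e^{\lambda\rho}$ near $-\infty$.

\begin{Lemma}[Front barrier]\label{lem_front}
There are $\lambda\in(0,\min\{s,\gamma\})$ and $\sigma_0\geq\xi_0$, depending only on $N$ and $s$, such that $m\Lambda(\lambda)<\kappa\lambda$ and such that $z:=z_{g,\nu}$ satisfies
$$\K z<0,\qquad z_t+(-\K z)^m>0\qquad\hbox{for all $\rho\in\R$, whenever }\sigma_\nu(t)\geq\sigma_0 .$$
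\end{Lemma}

\begin{proof}
The condition $m\Lambda(\lambda)<\kappa\lambda$ holds for small $\lambda$, by \eqref{eq_Lambda}. Let $\bar y:=y_g^-$. Its derivatives, and the quantities $X:=\xi_g^-\geq\sigma_\nu$ and $V$, are evaluated at $(\tilde\rho,t)$. The functions $Z$ and $P$ are evaluated at $\rho-\rho_0$. We assume $\sigma_0\geq1/\lambda$. Constants do not depend on $\lambda$ unless indicated.

By \eqref{eq_der},
$$z_\rho=|\bar y_\rho|P,\qquad\frac{z_{\rho\rho}}{z_\rho}=-\frac qX+O\big(\lambda(1-P)+X^{-2}\big),\qquad\frac{z_{\rho\rho\rho}}{z_\rho}=O\big(\lambda(1-P)+X^{-2}\big).$$
If $\rho$ is replaced by $\rho+h$, then $P$ and $P(1-P)$ change by a factor of at most $e^{\lambda|h|}$, while $X$ and $|\bar y_\rho|$ change by a factor of at most $C(1+|h|)^q$. Since $\lambda<s$ and $k(h)\leq Ce^{-2s|h|}$ for $|h|\geq1$, formula \eqref{eq_K} gives
\begin{equation}\label{eq_Kz}
-\K z=\kappa|\bar y_\rho|\,P\,\Big(1+\frac{Dq}X+O\big(\lambda(1-P)+X^{-2}\big)\Big).
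\end{equation}
This is positive for $\lambda$ small.

Differentiating the identity $\bar y(\rho_0(t),t)=\nu$ gives $\rho_0'=V_0:=V(\rho_0,t)$. Hence
$$-z_t=\bar y_t\,\Big(P+\Big(1-\frac{V_0}V\Big)(1-P)\Big).$$
By \eqref{eq_V}, $|1-V_0/V|\leq CZ/X$. Since $\lambda Z=-\log(1-P)$, we have $\lambda Z\sqrt{1-P}\leq CP$. By Young's inequality,
$$\Big|1-\frac{V_0}V\Big|(1-P)\leq\frac{CP\sqrt{1-P}}{\lambda X}\leq P\,\big(\lambda(1-P)+C_\lambda X^{-2}\big).$$
Combining this with \eqref{eq_time} and \eqref{eq_Kz}, the terms $mDq/X$ cancel and we obtain
$$\frac{-z_t}{(-\K z)^m}\leq P^{1-m}\,\big(1+C\lambda(1-P)+C_\lambda X^{-2}\big)\Big(1-\frac m2X^{-3/2}+CX^{-2}\Big).$$
Fix $\lambda$ with $C\lambda\leq1-m$. By \eqref{eq_conc}, the product of the first two factors is at most $1+C_\lambda X^{-2}$. The whole product is then less than $1$ if $\sigma_0$ is large.
\end{proof}

From now on $\lambda$ is fixed. The lemma yields the following comparison principle. Let $\mathcal W=I*f$ with $0\leq f\in C_c^\infty(\R^N)$, and let $\sigma_\nu(t_0)\geq\sigma_0$. Then
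\begin{equation}\label{eq_comp}
W\leq\mathcal W+|x|^{-\gamma}z_{g,\nu}\ \hbox{ at }t=t_0\quad\Longrightarrow\quad W\leq\mathcal W+|x|^{-\gamma}z_{g,\nu}\ \hbox{ for all }t\geq t_0 .
\end{equation}
Indeed, the difference of the two sides vanishes at infinity, and it tends to $-\infty$ at the origin because $\lambda<\gamma$. At a positive maximum we would have $|x|^Nu\geq-\K z$ and $-(|x|^Nu)^m\geq z_t$. This contradicts Lemma \ref{lem_front}.

\begin{Proposition}\label{prop_below}
As $t\to+\infty$,
\begin{equation}\label{eq_Wup}
|x|^\gamma W\leq(1+o(1))\,\frac{\mu p}\sigma\,Z(h),\quad\hbox{uniformly in }\R^N\setminus\{0\}.
\end{equation}
Moreover $\Phi\geq-C$ for $|x|\geq R(t)$ and $t$ large.
\end{Proposition}

\begin{proof}
We use the following consequence of \eqref{eq_W} and \eqref{eq_equiv}. If $\liminf_{|x|\to+\infty}\Phi(x,t)>c$ at some fixed time $t$, then for every $C>0$
\begin{equation}\label{eq_margin}
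|x|^\gamma W(x,t)\leq\mu-y_c^-(\rho,t)-C|x|^{-1}\quad\hbox{for $|x|$ large}.
\end{equation}
Fix $\eps$ and $t_1$ as in \eqref{eq_start}.

\emph{Step 1: for every $t\geq t_1$, $\liminf_{|x|\to+\infty}\Phi(x,t)\geq c:=\Phi_0-2\eps$.}
Let $\tilde W_0$ be the potential of a mollification of $u_0$. It satisfies the expansion in \eqref{eq_W}, uniformly in the mollification parameter. By \eqref{eq_margin} and $\tilde\rho>\rho$, there is $r_1$, independent of the mollification and of the small number $\nu>0$, such that
\begin{equation}\label{eq_step1}
W\leq\Big(1-\frac\nu\mu\Big)\tilde W_0+|x|^{-\gamma}z_{c,\nu}
\end{equation}
holds at $t=t_1$ for $|x|\geq r_1$. On $\overline{B_{r_1}}$ we have $W(\cdot,t_1)<W_0$. So \eqref{eq_step1} holds there too, provided the mollification is fine enough and $\nu$ is small. We may also assume $\sigma_\nu(t_1)\geq\sigma_0$.

By \eqref{eq_comp}, inequality \eqref{eq_step1} holds for all $t\geq t_1$. It gives $y\geq y_c^-(\tilde\rho,t)-C/|x|$ for large $|x|$. At a fixed time $\tilde\rho-\rho\to0$ as $\rho\to+\infty$, and the claim follows.

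\emph{Step 2: the barrier with the full mass.}
By (P2) and the conservation of mass, $\norm{W(t)}_\infty\to0$. Since $W$ decreases in time, \eqref{eq_margin} at $t_1$ shows that $|x|^\gamma W<\mu$ outside a fixed ball for all $t\geq t_1$. We can therefore fix $t_2\geq t_1$ such that $\sigma(t_2)\geq\sigma_0$ and $|x|^\gamma W(x,t_2)<\mu$ everywhere.

Let $c':=\Phi_0-3\eps$. By Step 1 and \eqref{eq_margin}, there is $\rho_2$ such that
$$|x|^\gamma W(x,t_2)\leq\mu-y_{c'}^-(\rho,t_2)\leq z_{g,\mu}(\rho,t_2)\quad\hbox{for $\rho\geq\rho_2$ and every $g\in\mathcal G$ with }g\leq c'.$$
For $\rho\leq\rho_2$ we have $|x|^\gamma W(x,t_2)\leq\min\{\mu-\delta,\,Ce^{\gamma\rho}\}$ for some $\delta>0$. Since $\lambda<\gamma$, for $K$ large this is at most
$$z_{0,\mu}(\rho+K,t_2)=z_{-K,\mu}(\rho,t_2).$$
Now take a nondecreasing $g\in\mathcal G$ which equals $c'$ near $+\infty$, and equals $-K$ on a half line so long that $z_{g,\mu}(\cdot,t_2)=z_{-K,\mu}(\cdot,t_2)$ for $\rho\leq\rho_2$. By \eqref{eq_comp} with $f=0$,
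\begin{equation}\label{eq_step2}
|x|^\gamma W\leq z_{g,\mu}\quad\hbox{for all }t\geq t_2 .
\end{equation}

\emph{Step 3: conclusion.}
For large $t$ we have $g(\log(\xi/t))=c'$ whenever $\xi\geq\sigma$. Hence $\rho_0=\log R(t)-3\eps+\sigma^{-1/2}$. With $X=\xi_g^-(\tilde\rho,t)$, and using $\xi_\rho=1+O(1/\sigma)$,
$$z_{g,\mu}=\mu\Big(1-\Big(\frac\sigma X\Big)^p\Big)\leq\frac{\mu p}\sigma(X-\sigma)\leq\Big(1+\frac C\sigma\Big)\frac{\mu p}\sigma\,Z(h+3\eps).$$
Since $Z'\leq\lambda Z$, we have $Z(h+3\eps)\leq e^{3\lambda\eps}Z(h)$. As $\eps$ is arbitrary, \eqref{eq_Wup} follows.

Finally, for $h\geq0$ we have $\tilde\rho\leq\rho+C$. So \eqref{eq_step2} and \eqref{eq_W} give $y\geq y_{c'}^-(\rho+C,t)-C/|x|$, and this implies $\Phi\geq-C$.
\end{proof}

\section{Concavity and convergence in the inner region}\label{sec_core}

We first turn the bounds on the phase into pointwise information on $u$.

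\begin{Lemma}\label{lem_point}
There is $H_0>0$ such that, for $t$ large and $h\geq H_0$,
$$|x|^Nu(x,t)=\Big(\frac{\kappa mt}{\sigma+h}\Big)^q\Big(1+O(h^{-1/2})+O(\sigma^{-1})\Big).$$
\end{Lemma}

\begin{proof}
By Propositions \ref{prop_above} and \ref{prop_below}, $\Phi$ is bounded for $|x|\geq R(t)$ and $t$ large. So \eqref{eq_front} gives $\Xi=(\sigma+h)(1+O(\sigma^{-1}))$.

Let $\delta:=\sqrt h/\Xi=O(h^{-1/2})$ and $t_\pm:=(1\pm\delta)t$. Then
$$\log R(t_\pm)-\log R(t)\leq C\sigma\delta\leq C\sqrt h\leq h$$
for $H_0$ large. Hence $|x|\geq R(t_\pm)$, and $\Xi(x,t_\pm)=\Xi+O(1)$. It follows that $y(x,t_\pm)=y(x,t)\,(1\pm\delta)^q(1+O(\Xi^{-1}))$. By \eqref{eq_BC},
$$|x|^\gamma u^m=\frac{q\,y}t\Big(1+O(\delta)+O\Big(\frac1{\delta\,\Xi}\Big)\Big)=\Big(\frac{\kappa mt}\Xi\Big)^p\big(1+O(h^{-1/2})\big).$$
Raising this to the power $1/m$ gives the claim.
\end{proof}

Let $a(t):=(\kappa mt/\sigma)^q=\kappa\mu p/\sigma$. For large $T$ consider the rescaled solution and its potential,
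$$u_T(x,\tau):=\frac{R(T)^N}{a(T)}\,u\big(R(T)x,\,T_\tau\big),\qquad W_T:=I*u_T,\qquad T_\tau:=T+a(T)^{1-m}\tau .$$
We have $T_\tau/T=1+\kappa m\tau/\sigma(T)$. Therefore $a(T_\tau)/a(T)\to1$ and $R(T_\tau)/R(T)\to e^{\kappa\tau}$ as $T\to+\infty$, uniformly for bounded $\tau$. Moreover
\begin{equation}\label{eq_shift}
u_T(x,\tau)=\frac{a(T_\tau)}{a(T)}\,\ell^{-N}u_{T_\tau}(x/\ell,0),\qquad\ell:=\frac{R(T_\tau)}{R(T)} .
\end{equation}
In the rest of this section, $h$ stands for $\log|x|-\kappa\tau$.

\begin{Lemma}\label{lem_resc}
Let $S,H>0$ and $\delta_0\in(0,1)$. For $T$ large, depending on these numbers, the following estimates hold for $|\tau|\leq S$.
\begin{itemize}
\item[(a)] $\kappa|x|^\gamma W_T\leq2Z(h)$ everywhere, and $h-o(1)\leq\kappa|x|^\gamma W_T\leq Z(h)+o(1)$ for $1\leq h\leq H$.
\item[(b)] $|x|^Nu_T\geq1-\delta_0$ for $h_0\leq h\leq H$, where $h_0\geq1$ does not depend on $S$ or $H$.
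\item[(c)] $u_T\leq C\min\{e^{-N\kappa\tau},|x|^{-N}\}$ and $W_T\leq Ce^{-\gamma\kappa\tau}$, where $C$ does not depend on $S$ or $H$.
\item[(d)] $u_T\geq c_He^{-N\kappa\tau}$ for $h\leq H$, where $c_H>0$ does not depend on $S$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eq_shift} it suffices to prove each estimate at $\tau=0$, after which it is available for all bounded $\tau$. Statement (a) is \eqref{eq_Wlow} and \eqref{eq_Wup}, and (b) follows from Lemma \ref{lem_point}.

By \eqref{eq_BC} and (a),
$$u_T^m(x,-1)\leq2W_T(x,-2)\leq C|x|^{-\gamma}Z(\log|x|+2\kappa).$$
The right-hand side is $O(|x|^{-\gamma+\lambda})$ at the origin and $O(|x|^{-\gamma}\log|x|)$ at infinity. So $u_T(\cdot,-1)$ is bounded in $L^\alpha$ for some $\alpha>1$, and (P2) bounds $u_T(\cdot,0)$ in $L^\infty$. Together with Lemma \ref{lem_point}, this gives $u_T(x,0)\leq C(1+|x|)^{-N}$, and (c) follows.

By (b), $W_T(\cdot,0)=I*u_T(\cdot,0)\geq c'_H>0$ on the ball $\{h\leq H\}$. By (c), $W_T(\cdot,S_1)\leq c_H'/2$ for some large $S_1$. Then \eqref{eq_BC} gives $u_T^m(\cdot,0)\geq c_H'/(4S_1)$ on that ball, which is (d).
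\end{proof}

We can now compare two rescaled solutions. The tangent line inequality for the concave power does the linearization, as in \cite{Gal}.

\begin{Proposition}\label{prop_cauchy}
Let $u$ and $v$ be any two solutions as in Theorem \ref{thm_main}, each rescaled with its own $a$ and $R$. Then
$$\norm{I*u_T(\cdot,0)-I*v_{T'}(\cdot,0)}_\infty\to0\quad\hbox{as }T,T'\to+\infty .$$
\end{Proposition}

\begin{proof}
Write $u_1:=u_T$, $u_2:=v_{T'}$, $\psi:=I*(u_1-u_2)$ and $\mathcal L:=\partial_\tau+mu_1^{m-1}L$. By concavity,
$$\psi_\tau=u_2^m-u_1^m\leq mu_1^{m-1}(u_2-u_1)=-mu_1^{m-1}L\psi .$$
The equation itself provides a positive solution of the linear equation. Indeed,
\begin{equation}\label{eq_lin}
\mathcal L\psi\leq0,\qquad\mathcal L(u_1^m)=0 .
\end{equation}

Let $E:=|x|^{-\gamma}e^{-\lambda h}$. By \eqref{eq_Lambda},
$$\mathcal LE=\big(\kappa\lambda-m(|x|^Nu_1)^{m-1}\Lambda(\lambda)\big)E .$$
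Choose $\delta_0$ such that $\delta_1:=\kappa\lambda-m(1-\delta_0)^{m-1}\Lambda(\lambda)>0$. By (b), $\mathcal LE\geq\delta_1E$ for $h_0\leq h\leq H$. By (c) and (b), we can fix first $K_0$ and then $h_1>h_0$ such that
$$u_1^m<K_0E\ \hbox{ for }h\leq h_0,\qquad K_0E\leq\tfrac12u_1^m\ \hbox{ for }h_1\leq h\leq H .$$
Set $G:=\min\{u_1^m,K_0E\}$.

Let $S,\eps>0$. By (a), we can choose $H\geq h_1+2$ such that $\psi\leq\eps$ for $h\geq H$ and $-S\leq\tau\leq0$. For $T,T'$ large we also have
$$\psi\leq KG+\eps\quad\hbox{at }\tau=-S,$$
with $K$ independent of $S$ and $\eps$. For $h\leq h_1$ this follows from (c) and (d). For $h_1\leq h\leq H$ it follows from (a), because $Z(h)-h\leq e^{-\lambda h}/\lambda$.

Let $\beta(\tau):=Ke^{-\delta(\tau+S)}$, where $\delta\in(0,\delta_1)$ is chosen below. We claim that $\psi-\beta G\leq\eps$ on $\R^N\times[-S,0]$. Otherwise this function attains its maximum at a point $(x_0,\tau)$ with $\tau>-S$ and $h<H$. There are two cases.
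\begin{itemize}
\item Suppose $G=K_0E$ at that point. Then $h>h_0$, and $\psi-\beta K_0E$ has a maximum there too. Hence $0\leq\mathcal L(\psi-\beta K_0E)\leq(\delta-\delta_1)\beta K_0E<0$, a contradiction.
\item Suppose $G=u_1^m$ at that point. Then $h<h_1$, and $f:=\psi-\beta u_1^m$ has a maximum there. On the annulus $\{h_1+1\leq h\leq h_1+2\}$, $f$ lies below its maximum by at least $\frac12\beta u_1^m$. By (b), $Lf(x_0)\geq c\,\beta e^{-N\kappa\tau}$, with $c$ independent of $S$ and $\eps$. Since $f_\tau\geq0$, \eqref{eq_lin} gives
$$mu_1^{m-1}c\,\beta e^{-N\kappa\tau}\leq\mathcal Lf\leq\delta\beta u_1^m .$$
Thus $u_1\geq(mc/\delta)e^{-N\kappa\tau}$. This contradicts (c) if $\delta$ is small, independently of $S$ and $\eps$.
\end{itemize}
The claim is proved, and it gives $\psi(\cdot,0)\leq Ce^{-\delta S}+\eps$ for $T,T'$ large. Since $S$ and $\eps$ are arbitrary, and the roles of $u$ and $v$ can be exchanged, the proof is complete.
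\end{proof}

\section{Proofs of the main theorems}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_cauchy}, $W_T(\cdot,0)$ converges uniformly to a function $W_\infty$ which does not depend on the solution. Rotating the datum does not change $M$ or $Q$, so $W_\infty$ is radial.

By (P4), the function $w:=u_T^m$ is a classical solution of $w_\tau+mu_T^{m-1}Lw=0$. By Lemma \ref{lem_resc}, $w$ is uniformly bounded on $\R^N\times[-1,0]$, and the coefficient $mu_T^{m-1}$ lies between two positive constants on each compact set. For linear equations with such measurable coefficients, \cite[Theorem 1.1]{SS} bounds an interior H\"older norm of the solution by its supremum norm. So the functions $u_T(\cdot,0)$ are locally equicontinuous.

Since $u_T(x,0)\leq C(1+|x|)^{-N}$, this family is relatively compact for the uniform convergence as $T\to+\infty$. Every limit $F$ satisfies $I*F=W_\infty$. Hence $F$ is unique, radial and independent of the datum, and
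\begin{equation}\label{eq_conv}
u_T(\cdot,0)\to F\quad\hbox{uniformly in }\R^N .
\end{equation}
The function $F$ is bounded and continuous. It is positive by Lemma \ref{lem_resc}(d), and Lemma \ref{lem_point} gives
\begin{equation}\label{eq_Ftail}
|x|^NF(x)=1+O\big((\log|x|)^{-1/2}\big)\quad\hbox{at infinity}.
\end{equation}
By \eqref{eq_shift}, $u_T(x,\tau)\to e^{-N\kappa\tau}F(e^{-\kappa\tau}x)$, uniformly for bounded $\tau$. The limit solves \eqref{eq_main} in the sense of distributions, which means that $LF^m=\kappa\,{\rm div}(xF)$.

Finally, let $H$ be large. For $|x|\leq e^HR(t)$, the quotient $u/\mathcal U$ tends to $1$ uniformly, by \eqref{eq_conv} and the positivity of $F$. For $|x|\geq e^HR(t)$, Lemma \ref{lem_point} and \eqref{eq_Ftail} give $u/\mathcal U=1+O(H^{-1/2})+o(1)$. We let $t\to+\infty$ and then $H\to+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sup}]
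We have $\norm{\mathcal U(t)}_\infty=(\norm F_\infty+o(1))\,a(t)R(t)^{-N}$, with $a(t)=pM/(\Sp\,\sigma)$. Since $Nb=pq$, the claim holds with $C_*=p\norm F_\infty/(\Sp R_*^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
(i) Assume first that $u_0$ is bounded with compact support. Use the variable $\zeta:=\log|x|/\sigma(t)$, and note that $\log R(t)=\sigma+O(\log\sigma)$. Then
$$\sigma|x|^N\mathcal U\longrightarrow\kappa\mu p\,\zeta^{-q}\,\mathbf 1_{\{\zeta>1\}}=\sigma|x|^N\mathcal N_M\quad\hbox{for }\zeta\neq1 .$$
Since $F\leq C(1+|x|)^{-N}$, the left-hand side is dominated by $C(1+|\zeta|)^{-q}$, which is integrable because $q>1$. Hence $\norm{\mathcal U(t)-\mathcal N_M(t)}_1\to0$, and (i) follows from Theorem \ref{thm_main}.

By \eqref{eq_sigma}, $\mathcal N_M(t)$ has mass $M$, and it increases with $M$. So $\norm{\mathcal N_M(t)-\mathcal N_{M'}(t)}_1=|M-M'|$. The general case now follows by density and the $L^1$ contraction property.

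(ii) Compare $u$ with the solutions having data $u_0\mathbf 1_{B_n}$, whose masses tend to $M$. Corollary \ref{cor_sup} gives
$$\liminf_{t\to+\infty}\frac{\log\norm{u(t)}_\infty}{\sigma(t)}\geq-N .$$
For the opposite bound, let $v_0:=\norm{u_0}_\infty\mathbf 1_{B_r}$, with $r$ chosen so that $v_0$ has mass $M$. The symmetric decreasing rearrangement of $u_0$ has no more mass than $v_0$ in any ball centred at the origin. For $m\leq1$, the concentration comparison theorem of V\'azquez and Volzone \cite{VV1,VV2} states that this relation is preserved by the flow. In particular $\norm{u(t)}_\infty\leq\norm{v(t)}_\infty$, and we apply Corollary \ref{cor_sup} to $v$.
\end{proof}

\appendix

\section{The fractional Laplacian in logarithmic variables}\label{app}

Since $L|x|^{-\gamma}=0$ away from the origin, for $f=f(\log|x|)$ we have
$$-L(|x|^{-\gamma}f)(x)=C_{N,s}\,{\rm p.v.}\int_{\R^N}\frac{f(\log|x'|)-f(\log|x|)}{|x'|^\gamma\,|x-x'|^{N+2s}}\,dx' .$$
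In polar coordinates, with $|x'|=e^h|x|$, this equals $|x|^{-N}\K f$, where
\begin{gather*}
\K f(\rho)=-\kappa_0f'(\rho)+\int_\R\big(f(\rho+h)-f(\rho)-hf'(\rho)\big)k(h)\,dh,\\
k(h):=C_{N,s}\,e^{2sh}\int_{\mathbb S^{N-1}}\frac{d\omega}{|e_1-e^h\omega|^{N+2s}},
\end{gather*}
and $-\kappa_0$ is the value of $\K$ on the function $f(\rho)=\rho$. The bounds on $k$ stated after \eqref{eq_K} follow directly from this formula.

The classical formula for the fractional Laplacian of a power (see \cite{Kwa}) gives $\K e^{-\lambda\rho}=\Lambda(\lambda)e^{-\lambda\rho}$ for $0<\lambda<2s$, with
$$\Lambda(\lambda)=2^{2s-1}\,\lambda\,\frac{\Gamma(\frac{N+\lambda}2)\,\Gamma(s-\frac\lambda2)}{\Gamma(\frac{\gamma+\lambda}2)\,\Gamma(1-\frac\lambda2)}=\kappa\lambda+\kappa D\lambda^2+O(\lambda^3).$$
Comparing the two expressions to second order in $\lambda$, we find $\kappa_0=\kappa$ and $\frac12\int h^2k(h)\,dh=\kappa D$. This proves \eqref{eq_K} and \eqref{eq_Lambda}.

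\end{document}
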